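\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.8in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\lrarr}{\longrightarrow}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{An elementary proof of Mochizuki's generalization\\
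of the Barannikov-Kontsevich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki proved the $E_1$-degeneration for the formal twisted de Rham
complex of a holomorphic function with compact critical set on a K\"ahler
manifold. We give a short proof based on the K\"ahler identities,
an interior estimate and Serre duality. We also give a short proof of his
refinement with coefficients in a mixed Hodge module, by a direct reduction
to the case of the zero function.

\vspace{.1in}
\noindent
MSC: 32J27, 32S35, 14F40.
\end{abstract}

\section{Introduction}

\subsection{Twisted de Rham complexes}

Throughout, $X$ is a second countable complex manifold, $f$ is a holomorphic
function on $X$, and $\Cr(f)$ is the zero set of $df$.
With a formal variable $\lambda$, we form the complexes of sheaves
\[
 K=\bigl(\Omega_X^{\bullet}[\lambda],\,\lambda d+df\wedge\bigr),
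 \qquad
 K_r=K/\lambda^rK\quad(r\geq 1),
 \qquad
 \Khat=\varprojlim_r K_r
 =\bigl(\Omega_X^{\bullet}[\![\lambda]\!],\,\lambda d+df\wedge\bigr).
\]
The complex $K_1=(\Omega_X^{\bullet},df\wedge)$ has coherent cohomology
sheaves, and it is exact outside $\Cr(f)$. If $\Cr(f)$ is compact, the
Cartan-Serre theorem therefore gives $\dim H^j(X,K_1)<\infty$ for all $j$.

\subsection{The degeneration problem}

The subcomplexes $\lambda^p\Khat$ define a spectral sequence, each column of
whose $E_1$-page is $H^{\ast}(X,K_1)$. Its differential $d_r$ is induced by
the connecting map
\[
 \delta_r:H^j(X,K_r)\lrarr H^{j+1}(X,K_1)
\]
of the exact sequence
$0\to K_1\stackrel{\lambda^r}{\lrarr}K_{r+1}\to K_r\to 0$.
Thus the spectral sequence degenerates at $E_1$ once the following condition
is known.
\begin{description}
\item[(E)] For all $j$ and all $r\geq 1$, the sequence
$0\to H^j(X,K_1)\to H^j(X,K_{r+1})\to H^j(X,K_r)\to 0$ is exact.
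\end{description}
Condition (E) says that all the $\delta_r$ vanish, or equivalently that all
the maps $H^j(X,K_{r+1})\to H^j(X,K_r)$ are surjective. When $\Cr(f)$ is
compact, it also implies that $H^j(X,\Khat)$ is free of finite rank over
$\CC[\![\lambda]\!]$ (Corollary \ref{cor;completion}).

\subsection{Earlier results}

For compact K\"ahler $X$ and $f=0$, condition (E) is a consequence of the
Hodge decomposition. Barannikov and Kontsevich proved the degeneration for
algebraic $f$ with compact critical set on a quasi-projective manifold, by
treating projective morphisms $f:X\to\CC$ with harmonic forms; see
\cite[\S1.3]{M} for the history. Other proofs are due to Sabbah \cite{Sab},
who allowed coefficients in a mixed Hodge module, to Ogus and Vologodsky
\cite{OV}, and to Arinkin, C\u{a}ld\u{a}raru and Hablicsek \cite{ACH}.
The $L^2$-theory of Fan \cite{Fan} and of Li and Wen \cite{LW} applies to
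complete K\"ahler metrics under growth conditions on $f$.

Answering a question of Kontsevich, Mochizuki \cite{M} removed all hypotheses
at infinity. His proof is the only previous one that we know of in this
generality. It applies the direct image theorem for twistor $\cD$-modules on
K\"ahler manifolds \cite{M-L2} to the vanishing cycles of $f$, and then passes
to the twisted de Rham complex through a two-parameter family of complexes
built from the $V$-filtration.

\subsection{Main results}

\subsubsection{Constant coefficients}

Our main purpose is an elementary proof of \cite[Theorem 1.6]{M}.

\begin{thm}[Mochizuki]
\label{thm;main}
Suppose that $X$ is K\"ahler and that $\Cr(f)$ is compact.
Then {\rm(E)} holds. In particular, the spectral sequence of $\Khat$
degenerates at $E_1$.
\end{thm}

The proof is in \S\ref{section;main}. Besides the Cartan-Serre theorem, it
uses only the Dolbeault lemma, the K\"ahler identities, interior elliptic
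regularity and basic functional analysis. It needs no Hodge modules,
vanishing cycles, complete metrics or boundary conditions.

The idea is to run the usual argument for the $\del\delbar$-lemma with $f$
replaced by $sf$, where $s$ is large. On a non-compact manifold, the
integration by parts in that argument produces an error. Harmonic forms
concentrate on $\Cr(f)$, and so the error is $O(s^{-m})$ for every $m$.
On the other hand, the passage from $f$ to $sf$ is only a rescaling of forms,
and it costs a fixed power of $s$. Hence the error disappears as
$s\to\infty$.

\subsubsection{Coefficients in a mixed Hodge module}

Let $(M,F)$ be the filtered left $\cD_X$-module underlying a graded
polarizable mixed Hodge module. Let $\DR M=(\Omega_X^{\bullet}\otimes M,\nabla)$
be its de Rham complex, starting in degree $0$, and let $F_p\DR M$ be the
subcomplex with terms $\Omega^q_X\otimes F_{p+q}M$. We set
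\[
 K(M)=\Bigl(\bigoplus_{p\in\ZZ}\lambda^pF_p\DR M,\
 \nabla+\lambda^{-1}df\wedge\Bigr),
 \qquad
 K_r(M)=K(M)/\lambda^rK(M).
\]
Multiplication by $\lambda^q$ in degree $q$ identifies $K(\cO_X)$ with $K$.
Let $\Ch(M)\subset T^{\ast}X$ be the characteristic variety, let $\phi_fM$ be
the $\cD_X$-module of vanishing cycles, and set
\[
 Z=\{x\in X\mid df(x)\in\Ch(M)\}.
\]

\begin{thm}[Mochizuki]
\label{thm;coefficient}
Suppose that $X$ is K\"ahler, and that $Z$ is a compact subset of
$f^{-1}(0)$. Then {\rm(E)} holds for the complexes $K_r(M)$, and for all $j$
we have
\[
 \dim H^j\bigl(X,K_1(M)\bigr)=\dim H^j\bigl(X,\DR\phi_fM\bigr)<\infty.
\]
\end{thm}

This contains \cite[Theorems 3.6 and 3.7]{M}, where the hypotheses make $Z$ a
closed subset of the compact set $\Cr(f)\subset f^{-1}(0)$.
The case $f=0$ is the strictness theorem for compactly supported Hodge modules
(Theorem \ref{thm;strict}). We quote that earlier result, as \cite{M} does,
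and we do not reprove it. In \S\ref{section;coefficient} we deduce the general
case from it by Nakayama's lemma and the five lemma.
None of this is used for Theorem \ref{thm;main}.

\subsubsection{Sources of the ideas}

The K\"ahler identities for $\delbar+df\wedge$ are those of a rank one Higgs
bundle \cite{Sim}. They underlie the proof of Barannikov and Kontsevich and
the works \cite{Fan,LW}, and conjugation by an exponential of $\fbar$ is a
standard device in that theory. Concentration for a large parameter is
Witten's idea \cite{W}, and the $\del\delbar$-argument is classical
\cite{DGMS}. The rescaling by bidegree was used for the Fr\"olicher spectral
sequence in \cite{Pop}. What we add is that, after rescaling, a crude interior
estimate is enough to replace all global analysis.

Section \ref{section;coefficient} is close to \cite{Sab}, which computes
twisted complexes from the Hodge filtration of the graph embedding when $f$ is
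projective. The appendix of \cite{Sab}, due to its referee, already avoids
microlocalization in that case. Deducing strictness from the graded pieces of
the $V$-filtration goes back to Saito \cite[\S3.3]{S1}, and the splitting by
eigenvalues in Proposition \ref{prop;strict} is taken from \cite[\S3.3.1]{M}.
Our simplification is Proposition \ref{prop;comparison}, which replaces the
two-parameter family and the coherence and equivariance arguments of \cite{M}.

\section{Main theorem}
\label{section;main}

In this section $X$ is K\"ahler and $\Cr(f)$ is compact.

\subsection{Preliminary}

\subsubsection{Dolbeault complexes}

Let $A^j$ be the space of smooth complex $j$-forms on $X$, and let
$A^j_c$ be the subspace of forms with compact support. We set
$D=\delbar+df\wedge$. By the Dolbeault lemma, the complex
$(A^{\bullet}[\lambda]/\lambda^r,D+\lambda\del)$ computes $H^{\ast}(X,K_r)$.
The complex $K_r$ is an iterated extension of copies of $K_1$, so it is exact
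outside the compact set $\Cr(f)$. Its cohomology thus agrees with its
cohomology with compact support. In other words, every class in $H^j(X,K_r)$
has a representative in $A_c^j[\lambda]/\lambda^r$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$-product and
the $L^2$-norm on $X$, and $\|\cdot\|_B$ for the $L^2$-norm on a subset $B$.
The next lemma is the usual argument for Serre duality \cite{Ser}.

\begin{lem}
\label{lem;closed}
Let $b\in A_c^{j+1}$ satisfy $Db=0$. If $b$ lies in the $L^2$-closure of
$DA_c^{j}$, then $b\in DA^{j}$.
\end{lem}
\pf
The image of $D:A^j\to\Ker(D|A^{j+1})$ has finite codimension, because
$\dim H^{j+1}(X,K_1)<\infty$. These are Fr\'echet spaces, so the image is
closed by the open mapping theorem. Suppose that $b\notin DA^j$. The
Hahn-Banach theorem gives a compactly supported current $T$ with $T(DA^j)=0$
and $T(b)=1$. Then $T$ is closed for the transpose of $D$, which is
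$\pm(\delbar-df\wedge)$. By the Dolbeault lemma for currents, $T$ is
cohomologous, with compact supports, to a smooth form $T'$. We still have
$T'(DA^j)=0$, and $T'(b)=1$ because $Db=0$. This is impossible, since $T'$ is
continuous for the $L^2$-norm.
\hfill\qed

\subsubsection{K\"ahler identities}

For a real number $s\geq 1$, we set
\[
 D_s=\delbar+s\,df\wedge,\qquad
 D_s'=\del+s\,d\fbar\wedge,\qquad
 P_s=D_s+D_s^{\ast},
\]
where $\ast$ denotes the formal adjoint. We have $D_s^2=(D'_s)^2=0$ and
$D_sD_s'+D_s'D_s=0$. The operator $P_s$ is elliptic, because it has the same
symbol as $\delbar+\delbar^{\ast}$.

\begin{lem}
\label{lem;identities}
There is a smooth bundle endomorphism $R$, independent of $s$, such that every
$u\in A_c^{j}$ satisfies
\begin{align}
 \|P_su\|^2&\geq\|(D_s')^{\ast}u\|^2,
 \label{eq;kahler}\\
 \|P_su\|^2&\geq s^2\bigl\||df|\,u\bigr\|^2+s\langle Ru,u\rangle.
 \label{eq;witten}
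\end{align}
\end{lem}
\pf
Let $\Lambda$ be the adjoint of the Lefschetz operator. The K\"ahler
identities read $\del^{\ast}=i[\Lambda,\delbar]$ and
$\delbar^{\ast}=-i[\Lambda,\del]$. Taking commutators with $\fbar$ and $f$
respectively, we get $(df\wedge)^{\ast}=-i[\Lambda,d\fbar\wedge]$ and
$(d\fbar\wedge)^{\ast}=i[\Lambda,df\wedge]$. Hence
\[
 (D_s')^{\ast}=i[\Lambda,D_s],\qquad D_s^{\ast}=-i[\Lambda,D_s'].
\]
Since $D_s$ and $D_s'$ anticommute, substitution gives
$P_s^2=D_sD_s^{\ast}+D_s^{\ast}D_s=D_s'(D_s')^{\ast}+(D_s')^{\ast}D_s'$.
This implies (\ref{eq;kahler}).

Write $P_s=P+sE$, where $P=\delbar+\delbar^{\ast}$ and
$E=df\wedge+(df\wedge)^{\ast}$. We have $E^2=|df|^2$. Covectors of types
$(0,1)$ and $(1,0)$ are orthogonal, so the symbol of $P$ anticommutes with
$E$. Therefore $R=PE+EP$ has order $0$, and the identity
$P_s^2=P^2+sR+s^2|df|^2$ implies (\ref{eq;witten}).
\hfill\qed

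\subsection{An interior estimate for harmonic forms}

On a compact manifold, a form killed by $D_s$ and $D_s^{\ast}$ is also killed
by $(D_s')^{\ast}$. In our situation this remains true up to a rapidly
decreasing error.

\begin{prop}
\label{prop;estimate}
Let $B\subset X$ be compact, and let $m\geq 0$ be an integer. There is a
constant $C$ such that, for every $s\geq 1$ and every square integrable
$h\in A^j$ with $D_sh=D_s^{\ast}h=0$, we have
\[
 \|(D_s')^{\ast}h\|_B\leq Cs^{-m}\|h\|.
\]
\end{prop}
\pf
All constants below are independent of $s$ and $h$. For a real smooth function
$\chi$ with compact support, we have
$P_s(\chi h)=\delbar\chi\wedge h-(\delbar\chi\wedge)^{\ast}h$. Hence
\begin{equation}
\label{eq;cutoff}
 \|P_s(\chi h)\|\leq C_{\chi}\|h\|_{\supp d\chi}.
\end{equation}

We first show that, for each compact set $B_0\subset X\setminus\Cr(f)$,
\begin{equation}
\label{eq;decay}
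 \|h\|_{B_0}\leq C_{B_0,m}\,s^{-m}\|h\|.
\end{equation}
Choose $\chi$ equal to $1$ on $B_0$, with compact support
$B_1\subset X\setminus\Cr(f)$. On $B_1$ we have $|df|^2\geq c>0$ and
$|R|\leq c'$ for some constants $c,c'$. By (\ref{eq;witten}) and
(\ref{eq;cutoff}),
\[
 (cs^2-c's)\|\chi h\|^2\leq C_{\chi}^2\|h\|_{B_1}^2.
\]
So $\|h\|_{B_0}\leq C's^{-1}\|h\|_{B_1}$ for $s\geq 2c'/c$. After enlarging
$C'$, this holds for all $s\geq 1$, because $B_0\subset B_1$. The set $B_1$ is
again compact and disjoint from $\Cr(f)$, so (\ref{eq;decay}) follows by
induction on $m$.

Now choose $\chi$ equal to $1$ near the compact set $B\cup\Cr(f)$. By
(\ref{eq;kahler}) and (\ref{eq;cutoff}),
\[
 \|(D_s')^{\ast}h\|_B\leq\|(D_s')^{\ast}(\chi h)\|
 \leq C_{\chi}\|h\|_{\supp d\chi}.
\]
It remains to apply (\ref{eq;decay}) to $B_0=\supp d\chi$.
\hfill\qed

\subsection{Proof of Theorem \ref{thm;main}}

Represent a class in $H^j(X,K_r)$ by $a=\sum_{k<r}\lambda^ka_k$ with
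$a_k\in A^j_c$. Then
\begin{equation}
\label{eq;obstruction}
 (D+\lambda\del)a=\lambda^rb,\qquad b=\del a_{r-1}\in A_c^{j+1},\qquad Db=0,
\end{equation}
and $\delta_r[a]=[b]$. We have to show that $b\in DA^j$.

Let $\rho_s$ be the multiplication by $s^p$ on forms of type $(p,q)$. We have
$\rho_sD=D_s\rho_s$ and $\rho_s\del=s\del\rho_s$, so (\ref{eq;obstruction})
gives $(D_s+\lambda s\del)\rho_sa=\lambda^r\rho_sb$. Since $\del\fbar=0$ and
$\delbar\fbar=d\fbar$, we also have the following identity of formal power
series in $\lambda$:
\[
 e^{-\lambda s^2\fbar}\circ(D_s+\lambda s\del)
 =(D_s+\lambda sD_s')\circ e^{-\lambda s^2\fbar}.
\]
Apply it to $\rho_sa$ and compare the coefficients of $\lambda^r$. This gives
\begin{equation}
\label{eq;sum}
 \rho_sb=D_sv_s+D_s'w_s,
\end{equation}
where $v_s$ is the coefficient of $\lambda^r$ in $e^{-\lambda s^2\fbar}\rho_sa$,
and $w_s$ is $s$ times the coefficient of $\lambda^{r-1}$. Both are
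polynomials in $s$ with coefficients in $A_c^j$. In particular, the forms
$w_s$ are supported in a fixed compact set $B$, and $\|w_s\|=O(s^{\ell})$ for
some integer $\ell\geq 0$.

Let $h_s$ be the orthogonal projection of $\rho_sb$ to $(D_sA_c^j)^{\perp}$ in
the space of square integrable $(j+1)$-forms on $X$. As currents,
$D_s^{\ast}h_s=0$ by definition, and $D_sh_s=0$ because $\rho_sb$ is
$D_s$-closed and $\rho_sb-h_s$ is a limit of $D_s$-exact forms. By elliptic
regularity, $h_s$ is smooth. Using (\ref{eq;sum}), and Proposition
\ref{prop;estimate} with $m=\ell+1$, we obtain
\[
 \|h_s\|^2=\langle\rho_sb,h_s\rangle
 =\langle D_s'w_s,h_s\rangle
 =\langle w_s,(D_s')^{\ast}h_s\rangle
 \leq Cs^{-1}\|h_s\|.
\]
Thus $\|h_s\|\to0$ as $s\to\infty$. The form $b-\rho_s^{-1}h_s$ lies in the
$L^2$-closure of $\rho_s^{-1}D_sA_c^j=DA_c^j$, and
$\|\rho_s^{-1}h_s\|\leq\|h_s\|$. Hence $b$ lies in that closure too, and Lemma
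\ref{lem;closed} gives $b\in DA^j$.
\hfill\qed

\section{Coefficients in a mixed Hodge module}
\label{section;coefficient}

In \S\S\ref{subsection;preliminary}--\ref{subsection;proof} we keep the
hypotheses of Theorem \ref{thm;coefficient}.

\subsection{Preliminary}
\label{subsection;preliminary}

\subsubsection{Filtered de Rham complexes}

Let $(L,F)$ be a coherent $\cD_X$-module with a good filtration. In local
coordinates, $\Gr^F\DR L$ is the Koszul complex of the symbols $\xi_k$ of
$\del/\del x_k$ acting on $\Gr^FL$. Its cohomology is coherent over
$\Gr^F\cD_X$ and is killed by the $\xi_k$, so it is coherent over $\cO_X$.
Consequently,
\begin{equation}
\label{eq;large}
 \mbox{on a given compact set, $\Gr^F_p\DR L$ is acyclic for all large $p$.}
\end{equation}
Similarly, $K_1(M)$ is the Koszul complex of the elements
$\xi_k+\del f/\del x_k$ acting on $\Gr^FM$. It is exact at $x$ unless
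$-df(x)\in\Ch(M)$. As $\Ch(M)$ is conic, $K_1(M)$ is exact outside $Z$, and so
is every $K_r(M)$.

The following is the case $f=0$ mentioned in the introduction.

\begin{thm}[\cite{KK,S3,M-L2}]
\label{thm;strict}
Let $(L,F)$ underlie a graded polarizable mixed Hodge module with compact
support on a K\"ahler manifold $X$. Then $H^j(X,\DR L)$ is finite dimensional,
and $H^j(X,F_p\DR L)\to H^j(X,\DR L)$ is injective, for all $j$ and $p$.
\hfill\qed
\end{thm}

For pure modules this is the direct image theorem of \cite{M-L2} for the map
to a point, read through the functor of \cite[\S13.5]{M-MTM}. It passes to
mixed modules by Saito's weight spectral sequence \cite[2.14, 2.15]{S2}.

\subsubsection{The $V$-filtration}

Let $N=\bigoplus_{k\geq0}M\del_t^k$ be the direct image of $M$ by the graph
embedding $X\to X\times\CC_t$, viewed as a sheaf on $X$. Its filtration is
$F_pN=\bigoplus_kF_{p-k}M\,\del_t^k$. The connection in the direction of $X$
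is $\nabla-\del_t\,df$, and $t$ acts by
$t(u\del_t^k)=fu\,\del_t^k-ku\,\del_t^{k-1}$. In particular, $t$ acts on
$\Gr^FN$ as $f$. Both $t$ and $\del_t$ commute with $\cD_X$.

Let $V^{\alpha}$ be the decreasing Kashiwara-Malgrange filtration of $N$ along
$t=0$, and set $G^{\alpha}=V^{\alpha}/V^{>\alpha}$. All subquotients of $N$
carry the induced filtration $F$, and $\DR$ always denotes the de Rham complex
over $X$. The following properties are part of the definition of mixed Hodge
modules \cite[\S3.2]{S1}, \cite[\S2]{S2}. The first two are stated along the
compact set $Z\subset f^{-1}(0)$.
\begin{description}
\item[(V1)] $V$ is an exhaustive filtration by $\cD_X$-submodules stable under
$\del_tt$, with finitely many jumps in each bounded interval. On $G^{\alpha}$,
the operator $\del_tt-\alpha$ is nilpotent, and $F$ is a good filtration over
$\cD_X$.
\item[(V2)] The map $t:F_pV^{\alpha}\to F_pV^{\alpha+1}$ is bijective for
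$\alpha>0$. The map $\del_t:F_pG^{\alpha}\to F_{p+1}G^{\alpha-1}$ is bijective
for $\alpha<1$.
\item[(V3)] Up to a shift of $F$ on each summand,
$\phi_fM=\bigoplus_{0\leq\alpha<1}G^{\alpha}$ underlies a graded polarizable
mixed Hodge module on $X$.
\end{description}
Moreover, $\phi_fM$ is supported in $Z$, since there are no vanishing cycles
where $df$ is non-characteristic \cite[\S8.6, Theorem 11.3.3]{KS}.

Until the end of \S\ref{subsection;proof}, we restrict all sheaves to $Z$.
This does not change the cohomology of $K_r(M)$, nor that of
$F_p\DR G^{\alpha}$ and $\DR G^{\alpha}$ for $\alpha<1$. We set
\[
 Q=N/V^1.
\]

\subsection{Reformulation}

\begin{lem}
\label{lem;acyclic}
There is an integer $p_0$ such that $\Gr^F_p\DR M$ and $\Gr_p^F\DR V^1$ are
acyclic for all $p>p_0$.
\end{lem}
\pf
For $M$, this is (\ref{eq;large}). Set $C_p=\Gr^F_p\DR V^1$. By (V2), and
because $t$ acts as $f$, we have an exact sequence
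\[
 0\lrarr C_p\stackrel{f}{\lrarr}C_p\lrarr\Gr^F_p\DR(V^1/V^2)\lrarr0.
\]
By (V1) and (\ref{eq;large}), the last complex is acyclic for all large $p$.
For these $p$, multiplication by $f$ is surjective on the cohomology of $C_p$.
For $x\in Z$, the stalk $C_{p,x}$ is a subcomplex of $(\Gr^F_p\DR N)_x$, so it
is a complex of finitely generated $\cO_{X,x}$-modules. Since $f(x)=0$,
Nakayama's lemma shows that it is acyclic.
\hfill\qed

\begin{prop}
\label{prop;comparison}
For $p\geq p_0+r$ there are quasi-isomorphisms
\[
 K_r(M)\longleftarrow F_p\DR N/F_{p-r}\DR N\lrarr F_p\DR Q/F_{p-r}\DR Q.
\]
For fixed $p$, they commute with the projections that decrease $r$.
\end{prop}
\pf
Put $\del_t=-\lambda^{-1}$. The differential of $\DR N$ becomes
$\nabla+\lambda^{-1}df\wedge$, and
\[
 \lambda^kF_k\DR N=\bigoplus_{m\leq k}\lambda^mF_m\DR M\subset K(M).
\]
So multiplication by $\lambda^p$ is a morphism $F_p\DR N\to K(M)$, which sends
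$F_k\DR N$ into $\lambda^{p-k}K(M)$ for $k\leq p$. This defines the left
arrow. The right arrow is the projection. It suffices to check that both are
quasi-isomorphisms on $\Gr^F_k$ for $p-r<k\leq p$. Note that $k>p_0$.

On $\Gr^F_k$, the right arrow is surjective with kernel $\Gr^F_k\DR V^1$,
which is acyclic by Lemma \ref{lem;acyclic}. The left arrow becomes the
inclusion
\[
 \bigoplus_{m\leq k}\lambda^m\Gr^F_m\DR M\ \subset\
 \bigoplus_{m\in\ZZ}\lambda^m\Gr^F_m\DR M=K_1(M).
\]
In the differential, $\nabla$ preserves $m$ and $\lambda^{-1}df\wedge$ lowers
it by one. The cokernel therefore has an exhaustive increasing filtration,
starting from $0$, with quotients $\Gr^F_m\DR M$ for $m>k$. These are acyclic
by Lemma \ref{lem;acyclic}, and hence so is the cokernel.
\hfill\qed

\subsection{Strictness}

For a filtered $\cD_X$-module $L$, write $H^j_p(L)=H^j(Z,F_p\DR L)$ and
$H^j(L)=H^j(Z,\DR L)$. We call $L$ strict if $H^j_p(L)\to H^j(L)$ is injective
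for all $j$ and $p$.

\begin{prop}
\label{prop;strict}
For all $j$ and $p$, the map $H^j_{p-1}(Q)\to H^j_p(Q)$ is injective, and
\begin{equation}
\label{eq;dimension}
 \dim H^j_p(Q)=\sum_{\alpha<1}\dim H^j_p(G^{\alpha})<\infty.
\end{equation}
\end{prop}
\pf
By (V3) and Theorem \ref{thm;strict}, $G^{\alpha}$ is strict with finite
dimensional cohomology for $0\leq\alpha<1$. By (V2), the same holds for all
$\alpha<1$.

We show that $L=V^{\beta}/V^1$ is strict, by descending induction on the jumps
$\beta<1$. Set $L'=V^{>\beta}/V^1$, which is zero or strict by induction. The
sequence $0\to L'\to L\to G^{\beta}\to0$ is exact on each $F_p$. It splits as
a sequence of unfiltered $\cD_X$-modules, because by (V1) the generalized
$\beta$-eigenspace of $\del_tt$ in $L$ is a complement to $L'$. Thus
$H^j_p(L')\to H^j(L')\to H^j(L)$ is injective for all $j$. It factors through
$H^j_p(L)$, so the long exact sequence breaks into short exact sequences
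\begin{equation}
\label{eq;short}
 0\lrarr H^j_p(L')\lrarr H^j_p(L)\lrarr H^j_p(G^{\beta})\lrarr0.
\end{equation}
Comparing (\ref{eq;short}) with the split sequence
$0\to H^j(L')\to H^j(L)\to H^j(G^{\beta})\to0$, we see from the five lemma
that $L$ is strict.

Now fix $p$. For $0\leq\alpha<1$ and $k\geq0$, (V2) gives
$F_pG^{\alpha-k}\simeq F_{p-k}G^{\alpha}$, which is zero for large $k$.
As $V$ is exhaustive, it follows that $F_p\DR Q=F_p\DR(V^{\beta}/V^1)$ for
sufficiently negative $\beta$, and likewise for $F_{p-1}$. The injectivity
follows from the strictness of $V^{\beta}/V^1$, and (\ref{eq;dimension})
follows from (\ref{eq;short}).
\hfill\qed

\subsection{Proof of Theorem \ref{thm;coefficient}}
\label{subsection;proof}

By Propositions \ref{prop;comparison} and \ref{prop;strict}, for
$p\geq p_0+r$ we have
\[
 H^j\bigl(X,K_r(M)\bigr)\simeq H^j_p(Q)\big/H^j_{p-r}(Q),
\]
compatibly with the projections. Taking $p\geq p_0+r+1$, we see that
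$H^j(X,K_{r+1}(M))\to H^j(X,K_r(M))$ is surjective. This is (E).

By (V2), $H^j_{p-1}(G^{\alpha})\simeq H^j_p(G^{\alpha-1})$ for $\alpha<1$.
So for $p>p_0$, (\ref{eq;dimension}) gives
\[
 \dim H^j\bigl(X,K_1(M)\bigr)=\dim H^j_p(Q)-\dim H^j_{p-1}(Q)
 =\sum_{0\leq\alpha<1}\dim H^j_p(G^{\alpha}).
\]
By (\ref{eq;large}), the last sum equals $\dim H^j(X,\DR\phi_fM)$ for large
$p$.
\hfill\qed

\subsection{Completion}

We finish with the formal consequence \cite[Corollary 3.10]{M}. It uses only
(E) and the finiteness of $\dim H^j(X,K_1(M))$. In particular, for $M=\cO_X$
it needs no Hodge modules. Set $\Khat(M)=\varprojlim_rK_r(M)$.

\begin{cor}
\label{cor;completion}
In the situation of Theorem {\rm\ref{thm;main}} (with $M=\cO_X$) or of Theorem
{\rm\ref{thm;coefficient}}, there are isomorphisms of
$\CC[\![\lambda]\!]$-modules
\[
 H^j\bigl(X,\Khat(M)\bigr)\simeq\varprojlim_rH^j\bigl(X,K_r(M)\bigr)
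 \simeq H^j\bigl(X,K_1(M)\bigr)\otimes\CC[\![\lambda]\!].
\]
\end{cor}
\pf
Let $\cG_r$ be the term of $K_r(M)$ in a fixed degree. The sheaves $\cG_r$ and
the kernels of the surjections $\cG_{r+1}\to\cG_r$ are direct sums of coherent
sheaves. They have no higher cohomology on a small closed polydisc $B$, so
$R\varprojlim R\Gamma(B,\cG_r)$ is concentrated in degree $0$. For open sets
$U'\subset B\subset U$, the restriction map
$R\Gamma(U,R\varprojlim\cG_r)\to R\Gamma(U',R\varprojlim\cG_r)$ factors through
this complex. Hence $R^k\varprojlim\cG_r=0$ for $k>0$, and
$R\Gamma(X,\Khat(M))=R\varprojlim R\Gamma(X,K_r(M))$. The transition maps on
cohomology are surjective by (E), which gives the first isomorphism.

Lift a basis of $H^j(X,K_1(M))$ to the inverse limit. The resulting maps
$H^j(X,K_1(M))\otimes\CC[\lambda]/\lambda^r\to H^j(X,K_r(M))$ are bijective,
by (E) and induction on $r$. Their limit is the second isomorphism.
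\hfill\qed

\begin{thebibliography}{99}

\bibitem{ACH}
D. Arinkin, A. C\u{a}ld\u{a}raru, M. Hablicsek,
{\em Derived intersections and the Hodge theorem},
Algebr. Geom. {\bf 4} (2017), 394--423.

\bibitem{DGMS}
P. Deligne, P. Griffiths, J. Morgan, D. Sullivan,
{\em Real homotopy theory of K\"ahler manifolds},
Invent. Math. {\bf 29} (1975), 245--274.

\bibitem{Fan}
H. Fan,
{\em Schr\"odinger equations, deformation theory and $tt^{\ast}$-geometry},
arXiv:1107.1290.

\bibitem{KK}
M. Kashiwara, T. Kawai,
{\em Hodge structure and holonomic systems},
Proc. Japan Acad. Ser. A {\bf 62} (1986), 1--4.

\bibitem{KS}
M. Kashiwara, P. Schapira,
{\em Sheaves on manifolds},
Springer, 1990.

\bibitem{LW}
S. Li, H. Wen,
{\em On the $L^2$-Hodge theory of Landau-Ginzburg models},
Adv. Math. {\bf 396} (2022), Paper No. 108165.

\bibitem{M-MTM}
T. Mochizuki,
{\em Mixed twistor $\cD$-modules},
Lecture Notes in Math. {\bf 2125}, Springer, 2015.

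\bibitem{M-L2}
T. Mochizuki,
{\em $L^2$-complexes and twistor complexes of tame harmonic bundles},
arXiv:2204.10443.

\bibitem{M}
T. Mochizuki,
{\em A generalization of Barannikov-Kontsevich theorem},
arXiv:2508.18690.

\bibitem{OV}
A. Ogus, V. Vologodsky,
{\em Nonabelian Hodge theory in characteristic $p$},
Publ. Math. IH\'ES {\bf 106} (2007), 1--138.

\bibitem{Pop}
D. Popovici,
{\em Adiabatic limit and the Fr\"olicher spectral sequence},
arXiv:1709.04332.

\bibitem{Sab}
C. Sabbah,
{\em On a twisted de Rham complex},
Tohoku Math. J. (2) {\bf 51} (1999), 125--140.

\bibitem{S1}
M. Saito,
{\em Modules de Hodge polarisables},
Publ. RIMS {\bf 24} (1988), 849--995.

\bibitem{S2}
M. Saito,
{\em Mixed Hodge modules},
Publ. RIMS {\bf 26} (1990), 221--333.

\bibitem{S3}
M. Saito,
{\em Decomposition theorem for proper K\"ahler morphisms},
Tohoku Math. J. (2) {\bf 42} (1990), 127--147.

\bibitem{Ser}
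J.-P. Serre,
{\em Un th\'eor\`eme de dualit\'e},
Comment. Math. Helv. {\bf 29} (1955), 9--26.

\bibitem{Sim}
C. Simpson,
{\em Higgs bundles and local systems},
Publ. Math. IH\'ES {\bf 75} (1992), 5--95.

\bibitem{W}
E. Witten,
{\em Supersymmetry and Morse theory},
J. Differential Geom. {\bf 17} (1982), 661--692.

\end{thebibliography}
\end{document}
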